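\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rmk}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}

\title{The spectra of slow and rapid points\\ of generalized Hermite processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that generalized Hermite processes of every order have slow points, and we compute the Hausdorff dimension of the slow points and of the rapid points with a prescribed constant. The slow constants have a deterministic and strictly positive infimum. For the generalized Rosenblatt process, this gives the positivity left open by Daw and Loosveldt. The proofs rest on a decomposition of the kernel into windows of scales.
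\end{abstract}

\section{Introduction}

The exceptional points of a Brownian path are well understood. Orey and Taylor \cite{OT} found the dimension of the rapid points. Kahane \cite{Ka} discovered slow points, at which the increments are $O(|t-s|^{1/2})$, and Dvoretzky \cite{Dv} had shown that they are nowhere $o(|t-s|^{1/2})$. Davis \cite{Da}, Greenwood and Perkins \cite{GP} and Perkins \cite{Pe} expressed the critical constant and the dimension of slow points through a boundary crossing exponent. For fractional Brownian motion, rapid points are treated in \cite{KS}, slow points were constructed by Esser and Loosveldt \cite{EL}, and their dimension was recently obtained by Khoshnevisan and Lee \cite{KL}.

We consider the non-Gaussian relatives of these processes. Fix $d\ge1$ and $h_1,\dots,h_d\in(\frac12,1)$ such that
\[H:=h_1+\dots+h_d-d+1>\tfrac12 .\]
For $t\in\R$, let $f_t\in L^2(\R^d)$ be the symmetrization of
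\[x\mapsto\int_0^t\prod_{i=1}^d\frac{(u-x_i)_+^{h_i-3/2}}{\Gamma(h_i-\frac12)}\,du .\]
The \emph{generalized Hermite process} \cite{BT,AHL} is the continuous version of $X(t)=I_d(f_t)$, where $I_d$ is the multiple Wiener--It\^o integral with respect to a two-sided Brownian motion $B$. Equal $h_i$ give the usual Hermite processes, and $d=2$ gives the generalized Rosenblatt process. We have
\begin{equation}\label{scal}
f_{t+s}(x)-f_t(x)=f_s(x_1-t,\dots,x_d-t),\qquad f_{ct}(cx)=c^{H-d/2}f_t(x)\quad(c>0),
\end{equation}
so $X$ is $H$-self-similar with stationary increments. Put $\varphi(r)=r^H(2\log r^{-1})^{d/2}$ and
\begin{gather*}
\cO(t)=\limsup_{s\to t}\frac{|X(s)-X(t)|}{|s-t|^H(2\log\log|s-t|^{-1})^{d/2}},\\
\cR(t)=\limsup_{s\to t}\frac{|X(s)-X(t)|}{\varphi(|s-t|)},\qquad
\cL(t)=\limsup_{s\to t}\frac{|X(s)-X(t)|}{|s-t|^H}.
\end{gather*}
Our starting point is the following result.

\begin{Thm}[Daw and Loosveldt \cite{DL}]\label{old}
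Let $d=2$. Almost surely, $0<\cO<\infty$ almost everywhere, $0<\cR<\infty$ on a dense set, and $\cL<\infty$ on a dense set.
\end{Thm}

Whether $\cL$ is positive at these slow points is left open in \cite{DL}. The lower bounds valid at all points in \cite{Ay,KNSV,DL,HTV} lose a power of a logarithm and do not decide this. For $d\ge3$, the existence of slow and rapid points is raised as a problem in \cite{AHL}.

To state our result, set
\[\sigma=\sup\{|\langle f_1,g^{\otimes d}\rangle| : \|g\|_{L^2(\R)}=1\}\in(0,\infty)\]
and, for $\theta>0$,
\[p_n(\theta)=\PP\big(|X(s)|\le\theta|s|^H\text{ whenever }e^{-n}\le|s|\le1\big).\]
Let $\lambda_*(\theta)$ and $\lambda^*(\theta)$ be the lower and upper limits of $-n^{-1}\log p_n(\theta)$, and define
\[\lambda(\theta)=\lim_{\theta'\downarrow\theta}\lambda_*(\theta'),\qquad \theta_c=\inf\{\theta:\lambda(\theta)<1\}.\]
Below, $I$ ranges over all compact intervals of positive length, and $\dim$ is Hausdorff dimension.

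\begin{Thm}\label{main}
Every generalized Hermite process has the following properties.
\begin{enumerate}
\item \emph{Ordinary points.} Almost surely, $\cO(t)=\sigma$ for almost every $t$.
\item \emph{Rapid points.} Almost surely, $\cR\le\sigma$ everywhere and, for all $I$,
\begin{equation}\label{levy}
\lim_{r\to0^+}\sup_{t\in I}\frac{|X(t+r)-X(t)|}{\varphi(r)}=\sigma .
\end{equation}
Almost surely, for all $I$ and all $a\in(0,1]$, the set $\{t\in I:\cR(t)=a\sigma\}$ is non-empty and has dimension $1-a^{2/d}$.
\item \emph{Slow points.} We have $0<\theta_c<\infty$ and, almost surely, for all $I$,
\begin{equation}\label{crit}
\inf_{t\in I}\cL(t)=\theta_c .
\end{equation}
For each $\theta>\theta_c$, almost surely, for all $I$,
\begin{equation}\label{spec}
\dim\{t\in I:\cL(t)=\theta\}=\dim\{t\in I:\cL(t)\le\theta\}=1-\lambda(\theta)>0 .
\end{equation}
The function $\lambda$ is strictly decreasing where it is finite, and
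\begin{equation}\label{asy}
\log\lambda(\theta)\sim-\tfrac12(\theta/\sigma)^{2/d}\qquad(\theta\to\infty).
\end{equation}
In particular, almost surely, $\{t\in I:0<\cL(t)<\infty\}$ has dimension $1$ for all $I$.
\end{enumerate}
\end{Thm}

\begin{Rmk}
The first item is essentially known, and is included so that all three parts of Theorem \ref{old} appear in sharp form. The exact law of the iterated logarithm is due to Mori and Oodaira \cite{MO} at infinity; for Hermite processes at small times, see \cite{BW,Lo}. The upper bound in \eqref{levy} is also known up to a constant \cite{DL,Lo}. To our knowledge, the rest is new for every $d\ge2$. For $d=1$ and one-sided increments, the dimension of $\{\cL\le\theta\}$ is the result of \cite{KL}. That paper also proves a theorem on slow points in a given compact set, and in its setting $\lambda$ is known to be continuous. We do not prove continuity, and \eqref{spec} does not require it; see Remark \ref{last}.
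\end{Rmk}

As in \cite{Ay,DL,KL}, we create independence by truncating the kernel. As in \cite{Pe,KL}, the dimension of slow points comes from a boundary crossing exponent, and we bound it from below by a second moment. The difficulty is that the second moment needs a lower bound on $p_n$ in terms of shorter time ranges. In \cite{KL} this comes from the Gaussian correlation inequality, which does not apply to our non-convex events. We use instead only those $n$ at which a suitably weighted probability reaches a record, in the manner of the rising sun lemma, and we separate scales at random places where all truncation errors are small. Section \ref{tools} constructs these places, Section \ref{expo} studies $\lambda$, and Sections \ref{upper} and \ref{lower} contain the upper and lower bounds.

We write $\|\cdot\|$ for the $L^2$ norm of a kernel and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, always with $p\ge2$. The positive constants $c,C$ may change from line to line.

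\section{Some facts on Wiener chaos and localization}\label{tools}

\subsection{Tails and truncation}

Hypercontractivity \cite{Ja} gives $\|I_r(g)\|_p\le Cp^{d/2}\|g\|$ for $r\le d$. By Markov's inequality,
\begin{equation}\label{tail}
\|Y\|_p\le Ap^{d/2}\text{ for all }p\quad\Longrightarrow\quad\PP(|Y|>y)\le C\exp\big(-c(y/A)^{2/d}\big).
\end{equation}
We use two further classical results.

\begin{Thm}[Borell; see \cite{Le1} and {\cite[Chapter 5]{Le2}}]\label{borell}
Let $(I_d(g_s))_{s\in S}$ be a continuous process on a compact metric space, with $Y=\sup_s|I_d(g_s)|\in L^2(\Omega)$. Suppose that $\Sigma=\sup_s\sup_{\|g\|=1}|\langle g_s,g^{\otimes d}\rangle|$ is positive. Then
\[\log\PP(Y>y)\sim-\tfrac12(y/\Sigma)^{2/d}\qquad(y\to\infty).\]
\end{Thm}

We call $\Sigma$ the \emph{tail constant} of $Y$. It is a $1$-Lipschitz function of the kernels for the norm $\sup_s\|g_s\|$. By \eqref{scal}, every kernel $|s|^{-H}(f_{t+s}-f_t)$ has tail constant $\sigma$.

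\begin{Thm}[Lov\'asz local lemma {\cite[Chapter 5]{AS}}]\label{lll}
Let $(A_i)$ be countably many events, each determined by a subfamily (its support) of a family of independent $\sigma$-fields. Suppose that $w_i\in[0,1)$ and $\PP(A_i)\le w_i\prod_j(1-w_j)$, where $j\ne i$ runs over the events whose support meets that of $A_i$. Then $\PP(\bigcap_iA_i^c)\ge\prod_i(1-w_i)$.
\end{Thm}

\begin{Lemma}\label{kernel}
There is $\gamma>0$ such that, for $|s|\le1$, $R>0$ and every Borel set $D\subset\R$,
\[\|f_s\one_{\{\exists i:\,|x_i|\ge R\}}\|\le CR^{-\gamma},\qquad\|f_s\one_{\{\exists i:\,x_i\in D\}}\|\le C|D|^\gamma .\]
\end{Lemma}

\begin{proof}
We may assume $R\ge2$ and $|D|\le1$. By positivity, it suffices to treat the unsymmetrized kernel, with $u$ integrated over $[-1,1]$ and one variable $x_i$ restricted to a set $D$. Its squared norm is
\[C\iint_{[-1,1]^2}|u-v|^{2H-2-(2h_i-2)}\int_D\big((u-x)_+(v-x)_+\big)^{h_i-3/2}\,dx\,du\,dv .\]
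For $D=\{|x|\ge R\}$, the inner integral is at most $CR^{2h_i-2}$. For general $D$ and small $\kappa>0$, H\"older's inequality bounds it by $C|D|^\kappa|u-v|^{2h_i-2-\kappa}$. We conclude by choosing $\kappa<2H-1$.
\end{proof}

For $R,r>0$, write
\[r^{-H}(X(t+r)-X(t))=\zeta^R(t,r)+\xi^R(t,r),\]
where $\zeta^R(t,r)$ is obtained by restricting the kernel to $(t-Rr,t+Rr)^d$. The laws of the two terms do not depend on $(t,r)$. The variables $\zeta^R(t,r)$ are independent when the points $t$ are at least $2Rr$ apart. Lemma \ref{kernel} gives
\begin{equation}\label{xi}
\|\xi^R(t,r)\|_p\le Cp^{d/2}R^{-\gamma},
\end{equation}
and the tail constant of $|\zeta^R|$ tends to $\sigma$ as $R\to\infty$.

For $k\in\Z$, set
\[S_k=\{e^{-k-1}\le|s|\le e^{-k}\},\quad[w]_k=\sup_{s\in S_k}\frac{|w(s)|}{|s|^H},\quad Z_k(t)=[X(t+\cdot)-X(t)]_k .\]
We omit $t$ when $t=0$. Then $\cL(t)=\limsup_kZ_k(t)$, and $p_n(\theta)$ is the probability that $Z_k(t)\le\theta$ for $n$ given consecutive values of $k$.

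\begin{Lemma}\label{small}
For $\delta\in(0,1)$, we have $\PP(Z_0\le\delta)\le C\exp(-\delta^{-c})$.
\end{Lemma}

\begin{proof}
Choose $c_0>0$ with $\PP(|X(1)|>3c_0)>0$. For small $\delta$, put $M=\lfloor(c_0/2\delta)^{1/(2H)}\rfloor$, $r=M^{-2}$, $R=M/4$, and $t_i=\frac12+\frac i{2M}$ for $0\le i<M$. If $Z_0\le\delta$, then $|X(t_i+r)-X(t_i)|\le2\delta\le c_0r^H$ for all $i$. Hence either $|\zeta^R(t_i,r)|\le2c_0$ for all $i$, or $|\xi^R(t_i,r)|>c_0$ for some $i$. By independence, \eqref{xi} and \eqref{tail}, this has probability at most $(1-c)^M+CM\exp(-cM^{2\gamma/d})$.
\end{proof}

\subsection{Windows and clean sites}

Let $T\subset\R$ consist of one or two points. For $t\in T$ and $x\notin T$, define the integers $\ell_t(x)$ and $\ell_T(x)$ by
\[e^{-\ell_t(x)-1}<|x-t|\le e^{-\ell_t(x)},\qquad\ell_T(x)=\max_{t\in T}\ell_t(x).\]
For $Q\subset\Z$, let $\cF_Q$ be generated by the noise $dB$ on $\{\ell_T\in Q\}$. Disjoint sets $Q$ give independent $\sigma$-fields. We call integers \emph{sites}. The letter $J$ denotes a finite interval of $\Z$, with $|J|$ elements.

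\begin{Def}
For $t\in T$ and $k\in\Z$, the \emph{window} of $x\in(\R\setminus T)^d$ is the interval of $\Z$ from $\min\{k,\ell_t(x_1),\dots,\ell_t(x_d)\}$ to $\max\{k,\ell_T(x_1),\dots,\ell_T(x_d)\}$. Let $W_{t,k,J}$ be the set of points with window $J$, and put
\[X_{t,k,J}(s)=I_d\big((f_{t+s}-f_t)\one_{W_{t,k,J}}\big),\qquad N_J=\sum_{t\in T}\sum_{k\in J}[X_{t,k,J}]_k .\]
\end{Def}

The variable $N_J$ is $\cF_J$-measurable.

\begin{Lemma}\label{piece}
There is $\rho\in(0,1)$ such that, uniformly in $T$, $t$, $k$ and $J$, we have $\|[X_{t,k,J}]_k\|_p\le Cp^{d/2}\rho^{3|J|}$. Consequently,
\begin{equation}\label{NJ}
\|N_J\|_p\le C_0\,p^{d/2}\rho^{2|J|}.
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{scal}, we may take $t=0$ and $k=0$. Let $J=[a,b]\ni0$. If $a<0$, a point of $W_{0,0,J}$ has a coordinate of modulus greater than $e^{-a-1}$. If $b>0$, it has a coordinate in a fixed set of measure at most $4e^{-b}$. By Lemma \ref{kernel}, the kernels $g_s=f_s\one_{W_{0,0,J}}$ satisfy $\|g_s\|\le Ce^{-\gamma|J|/2}$. Also $\|g_s-g_{s'}\|\le C|s-s'|^H$. Taking the geometric mean,
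\[\|I_d(g_s)-I_d(g_{s'})\|_p\le Cp^{d/2}e^{-\gamma|J|/4}|s-s'|^{H/2}.\]
Dyadic chaining on $S_0$ gives a continuous version and the claim with $\rho=e^{-\gamma/12}$. Its constant is uniform for $p\ge8$, and smaller $p$ follow by monotonicity.
\end{proof}

For a finite or infinite interval $Q\ni k$ of $\Z$, put
\[Z_k^Q(t)=\Big[\sum_{k\in J\subset Q}X_{t,k,J}\Big]_k .\]
This variable is $\cF_Q$-measurable, and $Z^\Z_k(t)=Z_k(t)$. For $Q=[b,\infty)$, the sum is the increment with its kernel restricted to $[t-e^{-b},t+e^{-b}]^d$, so it does not depend on $T$. For $k\in Q'\subset Q$,
\begin{equation}\label{diff}
|Z_k^Q(t)-Z_k^{Q'}(t)|\le\sum_{J\ni k,\ J\not\subset Q'}N_J .
\end{equation}
In particular,
\begin{equation}\label{err}
\|Z_k(t)-Z_k^Q(t)\|_p\le Cp^{d/2}\rho^{\operatorname{dist}(k,\Z\setminus Q)}.
\end{equation}

Given $K>0$, we say that $J$ is \emph{defective} if $N_J>K\rho^{|J|}$. A site is \emph{dirty} if it belongs to a defective interval, and \emph{clean} otherwise. The next lemma is a Peierls-type estimate.

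\begin{Lemma}\label{dirty}
Let $(N_J)$ be any family of nonnegative $\cF_J$-measurable variables satisfying \eqref{NJ}. There is $C_1$, depending only on $C_0,\rho,d$, with the following property. For $\Lambda\ge1$ and $K=C_1\Lambda^{d/2}$, every $J$ and every finite $S\subset\Z$ satisfy
\[\PP(J\text{ is defective})\le e^{-8\Lambda|J|},\qquad\PP(\text{all sites of $S$ are dirty})\le e^{-\Lambda|S|}.\]
\end{Lemma}

\begin{proof}
Markov's inequality with $p=8\Lambda|J|$ gives the first bound, since $|J|^{d/2}\rho^{|J|}$ is bounded. A minimal cover of $S$ by defective intervals splits into two families of pairwise disjoint intervals. One of them has total length at least $|S|/2$. Disjoint intervals are defective independently, so the second probability is at most
\[e^{-2\Lambda|S|}\prod_{J\cap S\neq\emptyset}(1+e^{-4\Lambda|J|})\le e^{-2\Lambda|S|}\exp\Big(|S|\sum_{l\ge1}le^{-4l}\Big)\le e^{-\Lambda|S|}.\qedhere\]
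\end{proof}

In particular, there are almost surely clean sites on both sides of every site. Put $K_1=K/(1-\rho)^2$. If $b$ is clean, then
\begin{equation}\label{clean}
\sum_{J\ni k,b}N_J\le K_1\rho^{|k-b|}\qquad\text{for all }k .
\end{equation}
This bounds the right side of \eqref{diff} when $Q'=[b,\infty)$ or $Q'=(-\infty,b)$.

Finally, for $T=\{0\}$ and $m\ge1$, put $Y_k=Z_k^{[k-m,k+m]}$. These variables have the same law, and they are independent for $k\in(2m+1)\Z$. By Lemma \ref{kernel}, their tail constant tends to $\sigma$ as $m\to\infty$. If $k$ is clean, then
\begin{equation}\label{Yk}
|Z_k-Y_k|\le K\ep_m,\qquad\text{where }\ep_m=\sum_{l>m}l\rho^l .
\end{equation}

\section{The boundary crossing exponent}\label{expo}

In this section $T=\{0\}$.

\begin{Prop}\label{ends}
We have $\lambda_*(\theta)\to\infty$ as $\theta\to0$. As $\theta\to\infty$, both $\log\lambda_*(\theta)$ and $\log\lambda^*(\theta)$ are equivalent to $-\frac12(\theta/\sigma)^{2/d}$.
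\end{Prop}

\begin{proof}
Consider the $n'=\lceil n/(2m+1)\rceil$ multiples of $2m+1$ in $[0,n)$. On the event defining $p_n(\theta)$, each of them is dirty or satisfies $Y_k\le\theta+K\ep_m$. Sum over the set of dirty ones, and use Lemma \ref{dirty} and the inequality $\PP(A\cap A')\le(\PP(A)\PP(A'))^{1/2}$. This gives
\begin{equation}\label{pn}
p_n(\theta)\le\Big(e^{-\Lambda/2}+\PP(Y_0\le\theta+K\ep_m)^{1/2}\Big)^{n'}.
\end{equation}

\emph{Small $\theta$.} Take $\Lambda=m^2$ and $\theta\le\rho^{m/2}$. For large $m$ we have $K\ep_m\le\rho^{m/2}$. By Lemma \ref{small}, \eqref{err} and \eqref{tail},
\[\PP(Y_0\le2\rho^{m/2})\le\PP(Z_0\le3\rho^{m/2})+\PP(|Z_0-Y_0|>\rho^{m/2})\le e^{-m^2}.\]
Thus $\lambda_*(\theta)\ge(m^2/2-\log2)/(2m+1)$, which tends to infinity with $m$.

\emph{Large $\theta$.} Put $x=\frac12(\theta/\sigma)^{2/d}$ and $\Lambda=8x$, so that $K$ is a constant multiple of $\theta$. Fix $\eta\in(0,\frac14)$, and let $\pi_\pm=\exp(-(1\pm2\eta)^{2/d}x)$. By Theorem \ref{borell}, we can fix $m$ so that, for all large $\theta$,
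\[K\ep_m\le\eta\theta,\qquad\PP(Y_0>(1+\eta)\theta)\ge\pi_+,\qquad\PP(Y_0>(1-\eta)\theta)\le\pi_- .\]
For large $\theta$ we have $e^{-\Lambda/2}\le\pi_+/4$, and \eqref{pn} yields $\lambda_*(\theta)\ge\pi_+/(8m+4)$.

For the opposite bound we apply Theorem \ref{lll}. For $0\le k<n$, give the event $\{Y_k>(1-\eta)\theta\}$ the support $[k-m,k+m]$ and the weight $2\pi_-$. For $J$ meeting $[0,n)$, give the event that $J$ is defective the support $J$ and the weight $e^{-x|J|}$. The total weight of the events whose support contains a given site is at most $\omega=Cm\pi_-$. The product in Theorem \ref{lll} is therefore at least $e^{-2\omega l}$ for a support of length $l$, and the hypothesis holds for large $\theta$. With probability at least $e^{-2\omega n}$, none of these events occurs. In that case \eqref{Yk} gives $Z_k\le\theta$ for $0\le k<n$. Hence $\lambda^*(\theta)\le Cm\pi_-$. Let $\eta\to0$.
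\end{proof}

The next proof is in the spirit of the differential inequalities used for strict monotonicity in percolation \cite{AG}.

\begin{Prop}\label{strict}
If $\theta<\theta'$ and $\lambda_*(\theta)<\infty$, then $\lambda_*(\theta')<\lambda_*(\theta)$.
\end{Prop}

\begin{proof}
Let $g_i$ be the $L^2$-normalized indicator of $[-e^{-i},-e^{-i-1})$, a set on which $\ell_0=i$. Replacing $dB$ by $dB+ug_i\,dx$ turns $X$ into
\[X^{i,u}(s)=\sum_{r=0}^d\binom dr u^rI_{d-r}\big(\langle f_s,g_i^{\otimes r}\rangle\big),\]
where the bracket contracts $r$ variables. The polynomial $u\mapsto e^{iH}X^{i,u}(e^{-i})$ has degree $d$, and its leading coefficient is the constant $\langle f_1,g_0^{\otimes d}\rangle>0$. A monic polynomial of degree $d$ has supremum norm at least $2(U/4)^d$ on $[0,U]$. So there is a deterministic $U$ such that
\begin{equation}\label{exit}
\sup_{0\le u\le U}[X^{i,u}]_i>\theta'\qquad\text{for all }i .
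\end{equation}

We enlarge $N_J$ by adding
\[\sum_{k,i\in J}\sum_{r=1}^d\big[I_{d-r}(\langle f_\cdot\one_{W_{0,k,J}},g_i^{\otimes r}\rangle)\big]_k ,\]
and also $|I_1(g_i)|$ when $J=\{i\}$. Contraction with a unit vector does not increase norms, so the proof of Lemma \ref{piece} gives \eqref{NJ} for the enlarged family. Apply Lemma \ref{dirty} to it, with $\Lambda=2\lambda_*(\theta)+6$. For $r\ge1$, the contraction above vanishes unless $i\in J$. Therefore, if $i$ is clean, then $|I_1(g_i)|\le K$ and, by \eqref{clean},
\begin{equation}\label{lip}
u\mapsto[X^{i,u}]_k\text{ is Lipschitz on $[0,U]$ with constant }C\rho^{|k-i|}.
\end{equation}

For a path $w$, let $M(w)=\max_{0\le k<n}[w]_k$, and let $\kappa(w)$ be the first index attaining the maximum. Let $\theta\le v<v+\delta\le\theta'$ and $0\le i<n$, and put
\[\Phi_i(w)=\rho^{|\kappa(w)-i|}\one_{\{v<M(w)\le v+\delta\}}.\]
Suppose that $M(X)\le v$ and that $i$ is clean. By \eqref{exit}, the Lipschitz function $u\mapsto M(X^{i,u})$ crosses $(v,v+\delta]$. By \eqref{lip}, its derivative has modulus at most $C\rho^{|\kappa(X^{i,u})-i|}$ almost everywhere. Hence $\delta\le C\int_0^U\Phi_i(X^{i,u})\,du$. The Cameron--Martin formula gives, for $0\le u\le U$,
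\begin{align*}
\E\big[\Phi_i(X^{i,u})\one_{\{|I_1(g_i)|\le K\}}\big]&=\E\big[\Phi_i(X)\one_{\{|I_1(g_i)-u|\le K\}}e^{uI_1(g_i)-u^2/2}\big]\\
&\le e^{U(K+U)}\,\E\,\Phi_i(X).
\end{align*}
Since $\sum_i\rho^{|\kappa-i|}$ is bounded, summing over $i$ yields
\begin{equation}\label{russo}
\delta\sum_{i=0}^{n-1}\PP(M(X)\le v,\ i\text{ clean})\le C\big(p_n(v+\delta)-p_n(v)\big),
\end{equation}
where $C$ does not depend on $n,v,\delta$.

Take $n$ along a sequence realizing $\lambda_*(\theta)$. The probability that at least half of the sites of $[0,n)$ are dirty is at most $2^ne^{-\Lambda n/2}$, which is at most $p_n(\theta)/2$ for large $n$. The sum in \eqref{russo} is then at least $np_n(v)/4$. With $\delta=(\theta'-\theta)/n$ we get $p_n(v+\delta)\ge(1+c)p_n(v)$, where $c>0$ does not depend on $n$ or $v$. After $n$ steps, $p_n(\theta')\ge(1+c)^np_n(\theta)$.
\end{proof}

The two propositions have the following immediate consequence.

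\begin{Cor}\label{lam}
The function $\lambda$ is positive and satisfies \eqref{asy}, and $0<\theta_c<\infty$. If $\theta<\theta'$ and $\lambda(\theta)<\infty$, then $\lambda(\theta')\le\lambda_*(\theta')<\lambda(\theta)$. In particular, $\lambda>1$ on $(0,\theta_c)$ and $\lambda<1$ on $(\theta_c,\infty)$.
\end{Cor}

\section{Upper bounds}\label{upper}

\subsection{Rapid and ordinary points}

\begin{Prop}\label{uprapid}
Almost surely, the following hold.
\begin{enumerate}
\item For all $I$, $\limsup_{s\to0}\sup_{t\in I}|X(t+s)-X(t)|/\varphi(|s|)\le\sigma$.
\item For all $a\in(0,1]$, $\dim\{\cR\ge a\sigma\}\le1-a^{2/d}$.
\end{enumerate}
Moreover, for each $t$, $\cO(t)\le\sigma$ almost surely.
\end{Prop}

\begin{proof}
Let $Z^*_{k,i}$ be the supremum of $Z_k(t)$ over $t\in[ie^{-k},(i+1)e^{-k}]$. Its law does not depend on $(k,i)$, and its tail constant is $\sigma$. By Theorem \ref{borell},
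\[\PP\big(Z^*_{k,i}>a\sigma(2k)^{d/2}\big)=e^{-(a^{2/d}+o(1))k}.\]
Only $O(e^k)$ of these intervals meet $I$. Taking $a>1$, the Borel--Cantelli lemma gives the first assertion.

For $a<1$ and any $k_0$, the set $\{\cR>a\sigma\}\cap I$ is covered by the intervals with $k\ge k_0$ for which the event above occurs. The sum of the $\alpha$-th powers of their lengths has finite expectation if $\alpha>1-a^{2/d}$. This bounds the dimension of $\{\cR>a\sigma\}$ for all rational $a$, and the second assertion follows by monotonicity.

Finally, $\sum_k\PP(Z_k(t)>a\sigma(2\log k)^{d/2})<\infty$ for $a>1$.
\end{proof}

\subsection{Slow points}

\begin{Prop}\label{upslow}
Let $\theta<\theta'$. Almost surely, $\{\cL\le\theta\}$ is empty if $\lambda^*(\theta')>1$, and has dimension at most $1-\lambda^*(\theta')$ otherwise.
\end{Prop}

\begin{proof}
By countable stability and stationarity, it suffices to treat
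\[F=\{t\in[0,1]:Z_k(t)\le(\theta+\theta')/2\text{ for all }k\ge k_0\}.\]
Fix $\kappa>0$ and let $r_n=e^{-(1+\kappa)n}$. By Proposition \ref{uprapid}, almost surely $|Z_k(t)-Z_k(t')|\to0$ as $n\to\infty$, uniformly over $t,t'\in[0,1]$ with $|t-t'|\le r_n$ and over $k_0\le k<k_0+n$.

Let $\nu_n$ be the number of $t'\in r_n\Z\cap[0,1]$ such that $Z_k(t')\le\theta'$ for all these $k$. For large $n$, the set $F$ is covered by $\nu_n$ intervals of radius $r_n$. Also $\E\nu_n\le2r_n^{-1}p_n(\theta')$. By Fatou's lemma, $\liminf_n\nu_nr_n^\alpha=0$ almost surely whenever $\alpha>1-\lambda^*(\theta')/(1+\kappa)$. If $\lambda^*(\theta')>1$, take $\kappa$ small and $\alpha=0$ to see that $F$ is empty. Otherwise let $\kappa\to0$.
\end{proof}

\section{Lower bounds}\label{lower}

\subsection{Ordinary points}

\begin{Prop}\label{loword}
For each $t$, $\cO(t)\ge\sigma$ almost surely.
\end{Prop}

\begin{proof}
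We may take $t=0$. Fix $\eta\in(0,1)$. By Theorem \ref{borell}, \eqref{err} and \eqref{tail}, we can choose $m$ so that, for large $k$,
\[\PP\big(Y_k>(1-\eta)\sigma(2\log k)^{d/2}\big)\ge k^{-1},\quad\PP\big(|Z_k-Y_k|>\eta\sigma(2\log k)^{d/2}\big)\le k^{-2}.\]
The two Borel--Cantelli lemmas along $(2m+1)\Z$ give $\cO(0)\ge(1-2\eta)\sigma$.
\end{proof}

\subsection{Rapid points}

\begin{Lemma}\label{gaps}
Fix $I$ and $0<\beta<\beta'<1$. Almost surely, for all large $n$, every subinterval of $I$ of length $n^{\beta'-1}$ contains a point $t$ with
\[|X(t+1/n)-X(t)|\ge\beta^{d/2}\sigma\varphi(1/n).\]
\end{Lemma}

\begin{proof}
Take $\beta<\beta_1<\beta_2<\beta'$, and put $y_n=\sigma(2\log n)^{d/2}$. By Theorem \ref{borell}, \eqref{xi} and \eqref{tail}, we can choose $R$ so that, for large $n$,
\[\PP\big(|\zeta^R|>\beta_1^{d/2}y_n\big)\ge n^{-\beta_2},\qquad\PP\big(|\xi^R|>(\beta_1^{d/2}-\beta^{d/2})y_n\big)\le n^{-3}.\]
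Consider these events with $r=1/n$ at the $O(n)$ points of $(2R/n)\Z\cap I$. Almost surely, for large $n$, the second occurs at none of them. By independence, the probability that the first fails throughout some run of $\lfloor n^{\beta'}/2R\rfloor$ consecutive points is at most $Cn\exp(-cn^{\beta'-\beta_2})$. This is summable.
\end{proof}

\begin{Prop}\label{lowrapid}
Almost surely, for all $I$ and all $a\in(0,1]$, there is a probability measure $\mu$ on $\{t\in I:\cR(t)\ge a\sigma\}$ such that, for each $0<\alpha<1-a^{2/d}$, every interval $D$ satisfies $\mu(D)\le C_\alpha|D|^\alpha$.
\end{Prop}

\begin{proof}
We work on the event where Proposition \ref{uprapid} holds and Lemma \ref{gaps} holds for all rational data. Put $b=a^{2/d}$ and choose rationals $\beta_i<b$ increasing to $b$. We build a Cantor set, starting from $I$, whose length we call $r_0$.

At stage $i\ge1$, choose $n_i$ very large and put
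\[l_i=n_i^{b-1}/\log n_i,\qquad r_i=1/(n_i\log n_i)\le l_i .\]
Place $\lfloor r_{i-1}/2l_i\rfloor$ non-overlapping cells of length $2l_i$ in each interval of stage $i-1$. In the first half of each cell, Lemma \ref{gaps} provides a point $t$ with $|X(t+1/n_i)-X(t)|\ge\beta_i^{d/2}\sigma\varphi(1/n_i)$. Keep the interval $[t,t+r_i]$. Since $\varphi(r_i)=o(\varphi(1/n_i))$, Proposition \ref{uprapid} shows that every point of this interval satisfies the same inequality up to $o(\varphi(1/n_i))$. Thus $\cR\ge a\sigma$ on the limit set.

Let $\mu$ give the same mass $w_i$ to all intervals of stage $i$. If $n_i$ is large enough, then
\[w_i\le4w_{i-1}l_i/r_{i-1}\le n_i^{b-1},\]
so $w_i\le C_\alpha r_i^\alpha$ for $\alpha<1-b$. An interval $D$ with $r_i<|D|\le r_{i-1}$ meets at most $2+|D|/2l_i$ cells. Hence $\mu(D)\le2w_i+2|D|w_{i-1}/r_{i-1}\le4C_\alpha|D|^\alpha$.
\end{proof}

\subsection{Slow points}

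Write $\mathcal I_\alpha(\mu)=\iint|t-t'|^{-\alpha}\mu(dt)\mu(dt')$. The aim of this subsection is the following result.

\begin{Prop}\label{lowslow}
Suppose that $\lambda:=\lambda(\theta)<1$. Almost surely, for all $I$, the set $\{t\in I:\cL(t)\le\theta\}$ carries a probability measure $\mu$ with $\mathcal I_\alpha(\mu)<\infty$ for every $\alpha\in(0,1-\lambda)$.
\end{Prop}

We use the original family $(N_J)$ and Lemma \ref{dirty} with $\Lambda=4$. The constants $K$ and $K_1$ are then the same for all $T$. Put $K_2=2K_1/(1-\rho)$. For $\theta'>\theta$, define
\begin{align*}
G_n(t)&=\{Z_k(t)\le\theta'+(K_1+K_2)\rho^k\text{ for }0\le k<n\},\\
E_{b,n}(t)&=\{Z_k^{[b,\infty)}(t)\le\theta'+K_2\rho^{k-b}\text{ for }b\le k<n\}.
\end{align*}
The event $E_{b,n}(t)$ depends only on the noise in $[t-e^{-b},t+e^{-b}]$. By \eqref{scal}, its probability depends only on $n-b$. We denote it by $q_{n-b}$, so that $q_m=1$ for $m\le0$.

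The tolerances are chosen so that $(K_1+K_2)\rho+K_1\le K_2$. Together with \eqref{diff} and \eqref{clean}, this gives the following for any $T\ni t$.
\begin{itemize}
\item[(a)] If $b\ge1$ is clean, then each of $G_n(t)$ and $E_{0,n}(t)$ implies $E_{b,n}(t)$.
\item[(b)] If $0$ is clean, then $E_{0,n}(t)$ implies $G_n(t)$.
\end{itemize}
The point of (a) is that passing to a finer scale does not change $\theta'$.

We call $n\ge1$ a \emph{record} for $\theta'$ if
\begin{equation}\label{record}
q_{n-b}\le e^{\lambda b}q_n\qquad\text{for all }b\ge0 .
\end{equation}

\begin{Lemma}\label{rec}
For every $\theta'>\theta$ there are infinitely many records. If $n$ is a record, then $\PP(G_n(t))\ge q_n/2\ge e^{-\lambda n}/2$.
\end{Lemma}

\begin{proof}
Take $T=\{0\}$, and let $b$ be the first clean site in $[1,\infty)$. The sites $1,\dots,b-1$ are covered by defective intervals, which must lie in $(-\infty,b)$. For a fixed value of $b$, the event that such a cover exists belongs to $\cF_{(-\infty,b)}$ and has probability at most $e^{-4(b-1)}$. It is independent of $E_{b,n}(0)$. By (a),
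\[p_n(\theta')\le\PP(G_n(0))\le\sum_{b\ge1}e^{-4(b-1)}q_{n-b}.\]
If $q_me^{\lambda m}$ were bounded, this would give $\lambda_*(\theta')\ge\lambda$, contrary to Corollary \ref{lam}. So the sequence is unbounded, and it exceeds all its earlier values infinitely often. Each such index satisfies \eqref{record}.

If $0$ is dirty, then the sites $0,\dots,b-1$ are all covered. At a record, the same argument gives
\[\PP(E_{0,n}(0),\ 0\text{ dirty})\le\sum_{b\ge1}e^{-4b}q_{n-b}\le q_n\sum_{b\ge1}e^{-3b}\le q_n/2 .\]
By (b), $\PP(G_n(0))\ge q_n/2$. The last inequality is \eqref{record} with $b=n$.
\end{proof}

\begin{Lemma}\label{two}
For each $\ep\in(0,\lambda)$ there are $\eta,C_\ep>0$ such that, for all $\theta'\in(\theta,\theta+\eta]$, all records $n$ for $\theta'$, and all distinct $t,t'\in[0,1]$,
\[\PP(G_n(t)\cap G_n(t'))\le C_\ep|t-t'|^{-\lambda-\ep}\,\PP(G_n(0))^2 .\]
\end{Lemma}

\begin{proof}
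Choose $\eta$ with $\lambda_*(\theta+2\eta)>\lambda-\ep/2$. Let $j\ge1$ be the least integer with $2e^{-j}<|t-t'|$, so that $e^j\le2e/|t-t'|$. If $j>n$, the claim follows from $\PP(G_n(0))\ge e^{-\lambda n}/2$. Assume $j\le n$, and take $T=\{t,t'\}$.

For $a\le j\le b$, let $C_{a,b}$ be the event that every site strictly between $a$ and $b$ lies in a defective interval contained in $(a,b)$. By Lemma \ref{dirty}, $\PP(C_{a,b})\le e^{-4(b-a-1)}$. Let
\[D_a=\{Z_k^{(-\infty,a)}(t)\le\theta'+(K_1+K_2)\rho^k+K_1\rho^{a-k}\text{ for }0\le k<a\}.\]
Taking for $a$ the last clean site at or before $j$, and for $b$ the first clean site at or after $j$, we obtain from (a), \eqref{diff} and \eqref{clean} that, almost surely,
\begin{equation}\label{split}
G_n(t)\cap G_n(t')\subset\bigcup_{a\le j\le b}D_a\cap C_{a,b}\cap E_{b,n}(t)\cap E_{b,n}(t').
\end{equation}
For fixed $a$ and $b$, these four events are independent. Indeed, $D_a\in\cF_{(-\infty,a)}$ and $C_{a,b}\in\cF_{(a,b)}$, while the last two depend on the noise in the two disjoint intervals that make up $\{\ell_T\ge b\}$.

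For large $a$, the event $D_a$ implies $Z_k^{(-\infty,a)}(t)\le\theta+3\eta/2$ for $\sqrt a\le k\le a-\sqrt a$. Then either $Z_k(t)\le\theta+2\eta$ for all these $k$, or one of the truncation errors exceeds $\eta/2$. By \eqref{err} and \eqref{tail},
\[\PP(D_a)\le p_{\lfloor a-2\sqrt a\rfloor}(\theta+2\eta)+Ca\exp(-c\rho^{-2\sqrt a/d})\le Ce^{-(\lambda-\ep)a}.\]
After enlarging $C$, the last bound holds for all $a\in\Z$, uniformly in $\theta'$ and $T$. Now \eqref{split} and \eqref{record} give
\[\PP(G_n(t)\cap G_n(t'))\le C\sum_{a\le j\le b}e^{-(\lambda-\ep)a}e^{-4(b-a)}e^{2\lambda b}q_n^2\le Ce^{(\lambda+\ep)j}q_n^2 .\]
We conclude by Lemma \ref{rec}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lowslow}]
Choose $\theta_i\downarrow\theta$ with $\theta_i>\theta$, and records $n_i\ge i$ for $\theta_i$. Using the events associated with $\theta'=\theta_i$, define random measures on $[0,1]$ by
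\[\mu_i(dt)=\frac{\one_{G_{n_i}(t)}}{\PP(G_{n_i}(0))}\,dt .\]
Their expected mass is $1$. By Lemma \ref{two}, for each $\alpha\in[0,1-\lambda)$ there are $A_\alpha$ and $i(\alpha)$ such that $\E\,\mathcal I_\alpha(\mu_i)\le A_\alpha$ for $i\ge i(\alpha)$. The case $\alpha=0$ and the Paley--Zygmund inequality give $c>0$ such that $\PP(\mu_i([0,1])\ge\frac12)\ge2c$ for large $i$.

Take positive $\alpha_m\uparrow1-\lambda$, $m\ge1$. By Markov's inequality, for each large $i$ the following holds with probability at least $c$:
\[\mu_i([0,1])\ge\tfrac12,\qquad\mathcal I_{\alpha_m}(\mu_i)\le2^mA_{\alpha_m}/c\quad\text{for all $m$ with }i(\alpha_m)\le i .\]
With probability at least $c$, it therefore holds for infinitely many $i$. The corresponding masses are bounded, because $\mu_i([0,1])^2\le\mathcal I_{\alpha_1}(\mu_i)$. Let $\mu$ be a weak limit point of these measures. It is nonzero, and all its energies $\mathcal I_{\alpha_m}(\mu)$ are finite by lower semicontinuity. Each $Z_k(\cdot)$ is continuous, so on the support of $\mu$ we have
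\[Z_k(t)\le\theta+(K_1+K_2)\rho^k\qquad\text{for all }k\ge0 .\]
Hence $\cL\le\theta$ there.

Let $\Omega_I$ be the event that a measure as in the statement exists on $I$. It is defined by the projection of a Borel set of pairs (path, measure), so it is measurable for the completed probability. We have shown that $\PP(\Omega_{[0,1]})>0$. By \eqref{scal}, $\PP(\Omega_I)$ does not depend on $I$. The nested events $\Omega_{[0,1/e]}\subset\Omega_{[0,1]}$ therefore coincide almost surely. This means that $\Omega_{[0,1]}$ is invariant under the dilation of the noise by the factor $e$. That dilation acts as the shift on the independent, identically distributed rescaled noises on the sets $\{\ell_0=l\}$, $l\in\Z$, so it is ergodic. Thus $\PP(\Omega_I)=1$, and we intersect over intervals with rational endpoints.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
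The first item follows from Propositions \ref{uprapid} and \ref{loword} and Fubini's theorem.

Proposition \ref{uprapid} gives $\cR\le\sigma$ and the upper bound in \eqref{levy}. Lemma \ref{gaps} with $\beta\uparrow1$ gives the lower bound along $r=1/n$. It extends to $r\in[1/(n+1),1/n]$ by Proposition \ref{uprapid}, since $\varphi(n^{-2})=o(\varphi(1/n))$. Let $\mu$ be the measure of Proposition \ref{lowrapid}. If $a<1$, it vanishes on sets of dimension less than $1-a^{2/d}$, and $\{\cR>a\sigma\}$ is a countable union of such sets by Proposition \ref{uprapid}. If $a=1$, the set $\{\cR>a\sigma\}$ is empty. In both cases $\mu$ is carried by $\{t\in I:\cR(t)=a\sigma\}$. With the upper bound of Proposition \ref{uprapid}, this proves the second item.

The assertions on $\lambda$ and $\theta_c$ are contained in Corollary \ref{lam}. If $\theta<\theta'<\theta_c$, then $\lambda^*(\theta')\ge\lambda(\theta')>1$, so $\{\cL\le\theta\}$ is almost surely empty by Proposition \ref{upslow}. If $\theta>\theta_c$, this set almost surely meets every $I$ by Proposition \ref{lowslow}. Taking rational $\theta$, we obtain \eqref{crit}.

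Fix $\theta>\theta_c$. Proposition \ref{upslow}, with $\theta'\downarrow\theta$, gives $\dim\{\cL\le\theta\}\le1-\lambda(\theta)$. Since $\lambda(\theta')>\lambda(\theta)$ for $\theta'<\theta$, it also shows that $\{\cL<\theta\}$ is a countable union of sets of dimension less than $1-\lambda(\theta)$. The measure of Proposition \ref{lowslow} vanishes on all such sets. It is therefore carried by $\{t\in I:\cL(t)=\theta\}$, and its finite energies force this set to have dimension at least $1-\lambda(\theta)$. This proves \eqref{spec}. The last assertion follows on letting $\theta\to\infty$.
\end{proof}

\begin{Rmk}\label{last}
Comparing \eqref{spec} with Proposition \ref{upslow} gives $\lambda^*(\theta')\le\lambda(\theta)$ for $\theta_c<\theta<\theta'$. Hence, for $\theta>\theta_c$,
\[\lambda(\theta)\le\lambda_*(\theta)\le\lambda^*(\theta)\le\lambda(\theta-).\]
So $-n^{-1}\log p_n(\theta)$ converges to $\lambda(\theta)$ at every continuity point $\theta>\theta_c$ of $\lambda$, that is, at all but countably many such $\theta$. For $d\ge2$ we have not excluded jumps of $\lambda$. Theorem \ref{main} holds at any jump as well, and $\theta_c$ is the unique point where $\lambda$ passes from above $1$ to below $1$. We do not know whether $\lambda(\theta_c)=1$, nor whether the infimum in \eqref{crit} is attained.
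\end{Rmk}

\end{document}
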